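# Generalized Bloch theorem for samples with corners: Hypercubes, convex crystals, and flat bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the bulk equation for clean, finite-range lattice systems of independent fermions terminated in all $D$ directions, with arbitrary boundary conditions on every face, hinge, and corner. The generalized Bloch theorem of Cobanera, Alase, Ortiz, and Viola is restricted to two parallel surfaces, and its extension to hypercubes was left open. For a hypercube, at any energy that is not a flat band, we construct an explicit basis of bulk solutions. Each basis state has at most one complex momentum, a root of a polynomial whose degree is independent of the system size. We then prove a generalized Bloch theorem for every convex sample and every energy, flat bands included. Outside a boundary layer, and up to compact localized states, each eigenstate is exactly a sum of complex-momentum Bloch states with polynomial prefactors. The thickness of the layer and the degrees of the prefactors are bounded independently of energy, size, shape, and boundary conditions. The number of terms is at most the number of boundary degrees of freedom. Finally, we show that this number has the optimal order, that our layer thickness at regular energies is optimal, and that convexity is necessary.

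## I. INTRODUCTION

This paper takes up a problem posed at the end of Ref. [1]. That work and its predecessors [2,3] split the Schrödinger equation of a clean lattice system into a *bulk equation*, which does not depend on the boundary conditions (BCs), and a boundary equation. For a system bounded by two parallel hyperplanes, the bulk equation is solved by Bloch states of complex momentum, possibly with power-law prefactors, together with *emergent* solutions of finite support. A *boundary matrix* then selects the eigenstates. The proof uses the Smith form of a matrix polynomial in one variable, which is unavailable in several variables. The authors therefore singled out the explicit, general solution of the bulk equation on a hypercube as an open challenge. Their theorem also excludes flat bands.

Later work has addressed corners in several ways. Kunst, van Miert, and Bergholtz [4] found exact boundary states of any codimension, and some complete spectra, for lattices with destructive interference or a spectral mirror symmetry. Iakoub, Levasseur, and MacKenzie [5] characterized the edge and corner states that arise from a single Bloch state when hopping across the boundary is between nearest neighbors. The amoeba formulation [6] and Toeplitz index theory [7] concern large systems. One may also treat a whole cross section as a unit cell [8], but then the lateral BCs must be translation invariant and the degree of the characteristic polynomial grows with the width. To our knowledge, none of these approaches gives a complete Bloch-state description of a general finite sample.

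We give such a description in two steps. In Sec. II we solve the hypercube by combining one-dimensional "virtual wires" running along all $D$ axes. Superposing strip solutions is a classical idea for particular equations, as in plate theory and the related capacitance-matrix method [9]. What we add is a choice of momentum grids that yields an exact basis for every finite-range matrix Hamiltonian.

In Sec. III we allow any convex shape and any energy. The result is a finite lattice counterpart of the theorems of Malgrange, Ehrenpreis, and Palamodov for differential equations [10], and it uses the module duality known for infinite lattices [11]. The main technical ingredient is a division bound for Laurent polynomials that is uniform over all convex sets. Section IV contains examples and the optimality results. The algebraic proofs are in the appendixes, and Table I compares the results with Ref. [1].

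| Sample | Energies | Bulk solutions | See |
|---|---|---|---|
| Slab | no flat band in any wire | wires along one axis | Ref. [1] |
| Hypercube | regular | explicit basis from wires along $D$ axes | Theorem 1 |
| Any convex set | all | Bloch states and a uniformly bounded layer | Theorem 2 |
| Large hypercube | all | states labeled by $D$ points of the Riemann sphere | Theorem 3 |

TABLE I. Scope of the generalized Bloch theorem. The BCs are arbitrary in every row.

## II. THE GENERALIZED BLOCH THEOREM FOR HYPERCUBES

### A. Arbitrary boundary conditions

Let each site of $\mathbb Z^D$ carry $d$ internal states, including the Nambu index in the case of a superconductor. Write $Q=[-1,1]^D$ and $z^r=z_1^{r_1}\cdots z_D^{r_D}$. A clean bulk of range $R\ge1$ is described by

$$
(\mathbf H\psi)(j)=\sum_{r\in RQ\cap\mathbb Z^D}h_r\,\psi(j+r),\qquad H(z)=\sum_r h_rz^r,\qquad h_{-r}=h_r^\dagger .
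$$

For real $\epsilon$, put $A(z)=H(z)-\epsilon$. We call $\epsilon$ *singular* if $\det A(z)$ vanishes identically in all $D$ variables, and *regular* otherwise. Singular energies are flat bands. There are at most $d$ of them, since each is an eigenvalue of $H(1,\dots,1)$.

For a bounded convex set $C\subset\mathbb R^D$, define

$$
C_t=\{x:\ x+tQ\subset C\},\qquad \Lambda_t=C_t\cap\mathbb Z^D .
$$

Each $C_t$ is convex. The *sample* is $\Lambda=\Lambda_0$ and its *bulk* is $\Lambda_R$. Let $P_B$ project onto the bulk, and let $P_\partial=1-P_B$, which has rank

$$
n_\partial=d\,|\Lambda\setminus\Lambda_R| .
$$

The single-particle Hamiltonian is $H=H_\Lambda+W$. Here $H_\Lambda$ is the truncation of $\mathbf H$ to $\Lambda$, and $W$ is any Hermitian operator with $P_BW=0$. Open BCs correspond to $W=0$. Surface reconstruction, surface disorder, and periodic or twisted closure of some directions are all particular choices of $W$.

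Every eigenstate of $H$ solves the bulk equation

$$
P_B(H_\Lambda-\epsilon)|\psi\rangle=0. \tag{1}
$$

Denote its solution space by $\mathcal M$. Let $\mathcal Z\subset\mathcal M$ consist of the states supported in the bulk that satisfy $(H_\Lambda-\epsilon)|\phi\rangle=0$. These are compact localized eigenstates of $\mathbf H$, so a Fourier transform shows that $\mathcal Z=0$ at regular energies. The operator in Eq. (1) maps sample states to bulk states, and $\mathcal Z$ is the kernel of its adjoint. Hence

$$
\dim\mathcal M=n_\partial+\dim\mathcal Z .
$$

An *ansatz basis* is a basis $\psi_1,\dots,\psi_{n_\partial}$ of a complement of $\mathcal Z$ in $\mathcal M$. Its *boundary matrix* $B(\epsilon)$ is the square matrix with columns $P_\partial(H-\epsilon)|\psi_n\rangle$. Because $WP_B=0$, the states in $\mathcal Z$ are eigenstates for all BCs. Therefore

$$
\operatorname{Ker}(H-\epsilon)=\mathcal Z\oplus\Big\{\sum_n\alpha_n|\psi_n\rangle:\ B(\epsilon)\boldsymbol\alpha=0\Big\}. \tag{2}
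$$

The problem is to build an ansatz basis from $H(z)$.

### B. Elementary solutions and virtual wires

For the rest of this section, $\Lambda=\prod_\mu\{1,\dots,N_\mu\}$ with $N_\mu>2R$. We call this a hypercube even when the sides differ. On an axis of length $N$, define

$$
|\zeta,v\rangle=\sum_{j=v}^N\binom{j-1}{v-1}\zeta^{\,j-v}|j\rangle\quad(\zeta\in\mathbb C),\qquad |\infty,v\rangle=|N+1-v\rangle ,
$$

for $1\le v\le N$, and set both to zero for $v>N$. In particular $|0,v\rangle=|v\rangle$.

The matrix polynomial $K(z)=(z_1\cdots z_D)^RA(z)$ has degree at most $2R$ in each variable. For $\zeta\in(\mathbb C\cup\{\infty\})^D$ and a multi-index $n$, let $K_n(\zeta)$ be its $n$th Taylor coefficient at $\zeta$. If $\zeta_\mu=\infty$, we first replace $K$ by $z_\mu^{2R}K(\dots,1/z_\mu,\dots)$ and expand at $z_\mu=0$. An *elementary solution* at $\zeta$ is a finite sum

$$
\sum_{v}|\zeta_1,v_1\rangle\cdots|\zeta_D,v_D\rangle|u_v\rangle,\qquad\text{where}\quad\sum_{v'\ge v}K_{v'-v}(\zeta)|u_{v'}\rangle=0\ \text{ for all }v. \tag{3}
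$$

These states solve Eq. (1), as verified in Appendix C. The condition on the internal vectors $|u_v\rangle$ does not involve the system size.

In this notation, the one-dimensional theorem of Refs. [2,3] reads as follows. If $D=1$ and $\epsilon$ is regular, $\det K$ has $2Rd$ roots on the Riemann sphere, where $\infty$ has multiplicity $2Rd-\deg\det K$. A root of multiplicity $s$ carries $s$ independent elementary solutions, with $v\le s$. Together these form a basis of $\mathcal M$. Appendix C includes a proof for all $N>2R$.

Now fix an axis $\mu$ and nonzero numbers $w=(w_\nu)_{\nu\ne\mu}$. The *virtual wire* $(\mu,w)$ is the chain of length $N_\mu$ whose Bloch Hamiltonian is $H(z)$ with $z_\nu=w_\nu$ for $\nu\ne\mu$. Let $\mathcal M_{\mu,w}$ be its bulk solution space, and let $|w\rangle=\bigotimes_{\nu\neq\mu}|w_\nu,1\rangle$. Direct substitution gives $|w\rangle\otimes\mathcal M_{\mu,w}\subset\mathcal M$.

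### C. Generalized Bloch theorem

We use two momentum grids on each axis, one fitted to the sample and one to its bulk. Given twist angles $\theta=(\theta_1,\dots,\theta_D)$, define

$$
L_\mu=\{e^{i\theta_\mu+2\pi i n/N_\mu}\}_{n\in\mathbb Z},\qquad S_\mu=\{e^{i\theta_\mu+2\pi i n/(N_\mu-2R)}\}_{n\in\mathbb Z}.
$$

Wires along the axis $\mu$ take their labels from

$$
G_\mu=S_1\times\cdots\times S_{\mu-1}\times L_{\mu+1}\times\cdots\times L_D .
$$

We call the twist *admissible* at $\epsilon$ if

$$
\det A(z)\ne0\quad\text{on}\quad S_1\times\cdots\times S_\mu\times L_{\mu+1}\times\cdots\times L_D,\qquad\mu=1,\dots,D. \tag{4}
$$

At a regular energy, each of these finitely many determinants is a nonzero trigonometric polynomial in $\theta$. Almost every twist is therefore admissible. Fix one.

Let $V_\mu=\mathbb C^{N_\mu}$, and let $E_\mu\subset V_\mu$ be spanned by the plane waves $|x,1\rangle$ with $x\in S_\mu$. The restrictions of these waves form a basis on the $N_\mu-2R$ bulk sites of the axis.

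Consider a wire with $w\in G_\mu$. Its bulk operator sends $|x,1\rangle|u\rangle$ to the bulk restriction of $|x,1\rangle\,A(w,x)|u\rangle$, where $x$ occupies the $\mu$th argument of $A$. By Eq. (4), $A(w,x)$ is invertible for $x\in S_\mu$. The bulk operator thus maps $E_\mu\otimes\mathbb C^d$ bijectively onto the bulk states of the wire. Its kernel is then a complement of that subspace:

$$
V_\mu\otimes\mathbb C^d=\mathcal M_{\mu,w}\oplus(E_\mu\otimes\mathbb C^d). \tag{5}
$$

Equation (4) also shows that $\epsilon$ is regular for this wire.

Next introduce the nested spaces

$$
\mathcal H_\mu=E_1\otimes\cdots\otimes E_\mu\otimes V_{\mu+1}\otimes\cdots\otimes V_D\otimes\mathbb C^d ,
$$

so that $\mathcal H_0$ is the full single-particle space. The vectors $|w\rangle$ with $w\in G_\mu$ form a basis for the spatial factors of $\mathcal H_{\mu-1}$ other than the $\mu$th. Tensoring Eq. (5) with $|w\rangle$ and summing over $w$ gives

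$$
\mathcal H_{\mu-1}=\Big(\bigoplus_{w\in G_\mu}|w\rangle\otimes\mathcal M_{\mu,w}\Big)\oplus\mathcal H_\mu .
$$

Iterating, $\mathcal H_0$ is the direct sum of all the wire spaces and $\mathcal H_D$. The operator $P_B(H_\Lambda-\epsilon)$ annihilates the wire spaces. It is injective on $\mathcal H_D$, because in the plane-wave bases it acts by the invertible blocks $A(x)$, $x\in S_1\times\cdots\times S_D$. Its kernel is therefore exactly the sum of the wire spaces. We have proved the following.

**Theorem 1 (Generalized Bloch theorem for hypercubes).** *Let $N_\mu>2R$ for all $\mu$, and let $\epsilon$ be regular. For every admissible twist, and hence for almost every twist,*

$$
\mathcal M=\bigoplus_{\mu=1}^D\ \bigoplus_{w\in G_\mu}|w\rangle\otimes\mathcal M_{\mu,w}.
$$

*Let $|\phi_{\mu ws}\rangle$, $s=1,\dots,2Rd$, be the basis of elementary solutions of the wire $(\mu,w)$. For arbitrary BCs, the eigenstates of $H$ at energy $\epsilon$ are exactly the nonzero states*

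$$
|\epsilon,\boldsymbol\alpha\rangle=\sum_{\mu=1}^D\sum_{w\in G_\mu}\sum_{s=1}^{2Rd}\alpha_{\mu ws}\,|w\rangle|\phi_{\mu ws}\rangle,\qquad B(\epsilon)\boldsymbol\alpha=0 .
$$

*The amplitudes of an eigenstate are unique, and the degeneracy is $\dim\operatorname{Ker}B(\epsilon)$.*

Only one momentum at a time leaves the Brillouin zone, and it solves a polynomial equation of degree at most $2Rd$. In particular, hinge and corner states need no additional basis functions at regular energies. They arise from the interference of wire states.

A fixed twist fails only at the finitely many band energies on the grids in Eq. (4). A generic second twist covers the regular ones among these, so two twists suffice for all regular energies of a given sample. The derivation did not use Hermiticity. Theorem 1 thus also holds for non-Hermitian $H$ and complex $\epsilon$.

## III. CONVEX SAMPLES AND FLAT BANDS

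### A. Algebraic form of the bulk equation

Let $\mathcal R=\mathbb C[z_1^{\pm1},\dots,z_D^{\pm1}]$. A row vector $f=\sum_jf_jz^j\in\mathcal R^d$ acts on lattice states by

$$
\langle f,\psi\rangle=\sum_jf_j\psi(j),\qquad\text{so that}\qquad\langle gA,\psi\rangle=\langle g,(\mathbf H-\epsilon)\psi\rangle. \tag{6}
$$

The support of $f$ is $\{j:f_j\neq0\}$, and its convex hull is the Newton polytope $\operatorname{Newt}(f)$. Put $U=\mathcal R^dA$ and $F=\mathcal R^d/U$. By Eq. (6), solutions of $\mathbf H\Psi=\epsilon\Psi$ on the infinite lattice are precisely the linear functionals on $F$.

A *generalized Bloch state of order $\kappa$* is such a solution of the form

$$
\Psi(j)=z^jp(j),\qquad z\in(\mathbb C^*)^D,
$$

where $p$ is a vector polynomial of degree less than $\kappa$. If $\Psi\ne0$, the top-degree part of the equation forces $\det A(z)=0$.

Let $\mathfrak m_z\subset\mathcal R$ be the maximal ideal of $z$. The functionals that vanish on $\mathfrak m_z^\kappa\mathcal R^d$ are the combinations of derivatives of order less than $\kappa$ at $z$. Hence the generalized Bloch states of order $\kappa$ at $z$ are the functionals on $F/\mathfrak m_z^\kappa F$.

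We need two lemmas. The first is due to Eisenbud and Hochster [12]. The second controls the boundary layer.

**Lemma 1.** *If $F$ is a finitely generated module over a finitely generated commutative $\mathbb C$-algebra, there is an integer $\kappa$ such that $\bigcap_{\mathfrak m}\mathfrak m^\kappa F=0$. The intersection runs over all maximal ideals.*

**Lemma 2 (Convex division).** *For each matrix $A$ over $\mathcal R$ there is an integer $\rho_0$ such that every $f$ in its row module can be written as $f=gA$, with $g$ supported in $\operatorname{Newt}(f)+\rho_0Q$.*

The general proofs are in Appendixes A and B. At regular energies there are elementary proofs with explicit constants, which we give now.

For Lemma 1, let $\kappa$ be the largest multiplicity of an irreducible factor of $\det A$ in $\mathcal R$, or $1$ if there is no such factor. The exponents of each variable in $\det A$ span an interval of length at most $2Rd$, so $\kappa\le2Rd$. Suppose that $f\in U+\mathfrak m_z^\kappa\mathcal R^d$ for all $z$. Each entry $q$ of $f\operatorname{adj}A$ then lies in $(\det A)+\mathfrak m_z^\kappa$.

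Let $p$ be an irreducible factor of $\det A$ of multiplicity $e$. If $q\neq0$, write $q=p^kq'$ with $p\nmid q'$. At a smooth point $z$ of $\{p=0\}$ with $q'(z)\ne0$, the order of vanishing of $q$ is exactly $k$. Since $(\det A)+\mathfrak m_z^\kappa\subset\mathfrak m_z^e$, we obtain $k\ge e$. Thus $g=f\operatorname{adj}A/\det A$ lies in $\mathcal R^d$, and $f=gA\in U$.

For Lemma 2, the relation $f=gA$ gives $g\det A=f\operatorname{adj}A$. The Newton polytope of a product of scalar polynomials is the sum of their Newton polytopes. Each nonzero component $g^{(m)}$ therefore satisfies

$$
\operatorname{Newt}(g^{(m)})+\operatorname{Newt}(\det A)\subset\operatorname{Newt}(f)+(d-1)RQ .
$$

By Hermiticity, $\operatorname{Newt}(\det A)$ is symmetric about the origin and so contains it. Hence $\rho_0=(d-1)R$ works.

There are only finitely many singular energies. We may therefore choose one pair $\kappa,\rho_0$ that works for all real $\epsilon$.

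### B. Generalized Bloch theorem for convex samples

Set $\rho=\rho_0+R$. We call a bulk solution *emergent* if it vanishes on $\Lambda_\rho$.

Let $\psi\in\mathcal M$. Suppose that $f$ is supported in $\Lambda_\rho$ and annihilates all generalized Bloch states of order $\kappa$. Its class in $F$ lies in every $\mathfrak m_z^\kappa F$, so $f\in U$ by Lemma 1. Convexity gives $\operatorname{Newt}(f)\subset C_\rho$. By Lemma 2, $f=gA$ with $g$ supported in $C_\rho+\rho_0Q\subset C_R$. Equations (1) and (6) now give $\langle f,\psi\rangle=0$.

So every linear relation obeyed on the finite set $\Lambda_\rho$ by all these Bloch states is also obeyed by $\psi$. By finite-dimensional duality, $\psi$ agrees on $\Lambda_\rho$ with a finite sum of them, and the difference is emergent. Bloch states and emergent solutions thus span $\mathcal M$, and we can select an ansatz basis from among them.

**Theorem 2 (Generalized Bloch theorem for convex samples).** *There are integers $\rho$ and $\kappa$, depending only on $H(z)$, with the following property. For every bounded convex sample and every real $\epsilon$, there is an ansatz basis consisting of generalized Bloch states of order $\kappa$ and emergent solutions that vanish on $\Lambda_\rho$. For arbitrary BCs, the eigenspace is given by Eq. (2).*

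*In particular, after subtracting an element of $\mathcal Z$, every eigenstate coincides on $\Lambda_\rho$ with a sum of at most $n_\partial$ generalized Bloch states.*

*At regular energies $\mathcal Z=0$, and one may take $\rho=dR$ and $\kappa\le2Rd$. If in addition $\det A$ has no repeated irreducible factor, one may take $\kappa=1$.*

At regular energies the momenta can again be prescribed. Enclose the sample in a hypercube. Every generalized Bloch state solves the bulk equation of that hypercube, so it is a combination of the wire states of Theorem 1. The restrictions of those wire states, together with the emergent solutions, therefore span $\mathcal M$.

### C. Hypercubes at singular energies

On a hypercube the boundary layer can be resolved as well, even in a flat band. Appendix C repeats the duality argument with each variable $z_\mu$ ranging over the Riemann sphere, and proves the following.

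**Theorem 3.** *There are integers $\kappa$ and $N_0$, depending only on $H(z)$, with the following property. For every hypercube with all $N_\mu\geq N_0$ and every $\epsilon$, the space $\mathcal M$ is spanned by elementary solutions (3) with all $v_\mu\le\kappa$.*

If $c$ coordinates of $\zeta$ equal $0$ or $\infty$, the solution is confined to $\kappa$ layers next to a face of codimension $c$. Along that face it has generalized Bloch form.

### D. Interfaces

Suppose that a system is a disjoint union of convex samples $\Lambda^{(i)}$, each with its own bulk Hamiltonian. Let them be coupled by any Hermitian $W$ supported on the union of their boundary layers. The bulk equations of the pieces do not contain $W$, so $\mathcal M=\bigoplus_i\mathcal M^{(i)}$. Our theorems apply to each summand, and Eq. (2) holds with one joint boundary matrix. This extends the planar junctions of Ref. [1] to interfaces with corners. It also handles nonconvex polyhedra, once they are cut into convex pieces.

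## IV. APPLICATIONS AND OPTIMALITY

### A. A rectangular $p+ip$ superconductor

Reference [1] finds the edge modes of a ribbon with Bloch Hamiltonian

$$
H=(m-2\cos k_1-2\cos k_2)\tau_z-2\sin k_1\,\tau_y-2\sin k_2\,\tau_x ,
$$

where $m$ is set by the chemical potential. Theorem 1 treats the full rectangle using $N_1+N_2-2$ wires.

For a wire with transverse momentum $k$, put $\omega=m-2\cos k$ and $\xi=-2\sin k$. Its Bloch Hamiltonian is

$$
(\omega-z-z^{-1})\tau_z+i(z-z^{-1})\gamma+\xi\gamma',
$$

where $(\gamma,\gamma')=(\tau_y,\tau_x)$ for the first axis and $(\tau_x,\tau_y)$ for the second. A generic twist gives $\omega\ne0$. The four roots are then $0$, $\infty$, and the two solutions of

$$
z+z^{-1}=\frac{\omega^2+\xi^2+4-\epsilon^2}{2\omega}.
$$

The internal vectors at $0$ and $\infty$ span the kernels of $\tau_z+i\gamma$ and $\tau_z-i\gamma$, respectively. All $4(N_1+N_2-2)$ bulk solutions thus follow from quadratic equations, whatever the disorder on the four edges.

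### B. The Lieb lattice

Flat bands can require special momenta. The Lieb lattice has orbitals $a,b_1,b_2$, with $H_{b_\mu a}(z)=1+z_\mu$ and no couplings other than these and their adjoints. At the singular energy $\epsilon=0$, the bulk equation includes

$$
\psi_a(j)+\psi_a(j+e_\mu)=0,\qquad\mu=1,2.
$$

A wire state whose transverse label differs from $-1$ therefore has $\psi_a=0$ throughout the bulk. However, $\psi_a=(-1)^{j_1+j_2}$ with $\psi_{b_\mu}=0$ is a bulk solution. Generic grids miss it, while Theorems 2 and 3 include it at $z=(-1,-1)$. The special role of such band touchings is known for periodic samples [13].

### C. Corners force a growing number of Bloch states

At a regular energy of a slab with clean surfaces, each eigenstate of definite transverse momentum needs at most $2Rd$ terms. Corners destroy this property even for open BCs. Take the triangular lattice,

$$
H(z)=-\big(z_1+z_2+z_1z_2^{-1}+z_1^{-1}+z_2^{-1}+z_1^{-1}z_2\big),
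$$

on the rhombus $\{1,\dots,N\}^2$, with $N\ge3$ and $W=0$. By the Perron–Frobenius theorem, the ground state is strictly positive. Its energy is $\epsilon<0$.

Suppose that the ground state is the restriction of a sum $\Psi=\sum_i(z^{(i)})^jp_i(j)$ of generalized Bloch states at this energy. Count the terms with multiplicity, $m=\sum_i(\deg p_i+1)$, and assume $m\le N-2$. We use a lattice version of the reflection argument for pseudointegrable billiards [14].

Since $H(-1,z_2)=2\ne\epsilon$, no Bloch state at this energy has $z_1=-1$. On each row, $\Psi$ therefore obeys a recurrence of order $m$ whose roots differ from $0$ and $-1$. Comparing the equations on the sample and on the infinite lattice at $(j_1,1)$ gives

$$
\Psi(j_1,0)+\Psi(j_1+1,0)=0,\qquad 2\le j_1\le N-1 .
$$

These are at least $m$ consecutive zeros, so the relation holds for all $j_1$. Because $-1$ is not a root, $\Psi$ vanishes on the row $j_2=0$.

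Let $s(j_1,j_2)=(j_1+j_2,-j_2)$ be the lattice reflection in that row. The function $\Phi=\Psi+\Psi\circ s$ is a sum of Bloch states at energy $\epsilon$. It is even under $s$ and vanishes on row $0$. Its equation on row $0$ reads $\Phi(j_1,1)+\Phi(j_1-1,1)=0$, so it vanishes on row $1$. The same reasoning applies row by row and gives $\Phi=0$. Hence $\Psi$ is odd under $s$.

The comparison at the sites $(N,j_2)$ shows in the same way that $\Psi$ vanishes on the line $j_1=N+1$. It then vanishes on the image of this line under $s$, which is the diagonal $j_1+j_2=N+1$. This contradicts positivity.

For an upper bound, apply Theorem 1 with grids that avoid $-1$. Each of the $2N-2$ wires then has two finite nonzero roots. The least possible $m$ therefore satisfies

$$
N-1\le m\le4N-4 .
$$

### D. Sharpness of Theorem 2

*Number of terms.* The order $N^{D-1}$ cannot be improved for any $D\ge2$. Take $H(z)=-\sum_\mu(z_\mu+z_\mu^{-1})$ on a cube of side $N=2n-1$. Add one surface impurity, $W=-V|j_0\rangle\langle j_0|$, with $j_0=(1,n,\dots,n)$ and $V>0$. The ground energy $\epsilon$ lies below the spectrum of $H_\Lambda$, and the ground state is $\psi=(H_\Lambda-\epsilon)^{-1}|j_0\rangle$.

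Expand $\psi$ in the transverse modes $\sin(k_\nu j_\nu)$, with $k_\nu=\pi q_\nu/2n$. Only odd $q_\nu$ contribute, and for these $\sin(kn)\sin(k(n+x))=\cos kx$. On the middle layer,

$$
\psi(n,n+x_2,\dots,n+x_D)=\sum_{k}c_ke^{ik\cdot x},
$$

where $k$ runs over a product grid with $2n$ points per axis. Each $c_k$ is a positive multiple of an entry of the inverse of a positive definite tridiagonal matrix with negative off-diagonal entries. Hence $c_k>0$.

For $n>\rho$, form the matrix

$$
\Gamma_{xy}=\sum_kc_ke^{ik\cdot(x-y)},\qquad x,y\in\{0,\dots,n-\rho-1\}^{D-1}.
$$

Its entries are values of $\psi$ in $\Lambda_\rho$. It is positive definite, because a nonzero polynomial of degree less than $2n$ in each variable cannot vanish on the grid. One Bloch state of order $\kappa$ contributes a matrix of rank at most $\kappa^{D-1}$. At least $[(n-\rho)/\kappa]^{D-1}$ such states are therefore needed, however their momenta are chosen.

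*Layer thickness.* Let $H(z)=z_1^RJ+z_1^{-R}J^\dagger$, where $J=\sum_{m<d}|m\rangle\langle m+1|$. The system splits into paths of $d$ orbitals, and $\det A$ is independent of $z$. There are thus no Bloch states at regular energies.

In a large hypercube, choose a path whose $m$th orbital lies at $j_1=mR$, far from the other faces. Its first orbital is in the boundary layer, so $W$ may place a nonzero potential there. By strict interlacing, the eigenvalues of the perturbed path are regular energies. Its eigenvectors are nonzero on the last orbital, which lies in $\Lambda_{dR-1}$. Hence $\rho=dR$ cannot be lowered.

*Convexity.* Let $C$ be compact, equal to the closure of its interior, and not convex. There are rational interior points $x,y$ whose connecting segment leaves $C$. Let $v$ be the primitive lattice vector along $y-x$, and take $H(z)=-(z^v+z^{-v})$ with open BCs on $NC$.

For large $N$ with $Nx,Ny\in\mathbb Z^D$, these two sites lie on the same lattice line but in disconnected chains. Both are at distance of order $N$ from the boundary. The ground state of the first chain is nonzero at $Nx$ and vanishes at $Ny$ and $Ny+v$. An infinite-lattice solution with these two zeros vanishes on the whole line. No fixed $\rho$ can therefore work for all the dilates of $C$.

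## V. SUMMARY AND OUTLOOK

Theorems 1 and 3 answer the hypercube problem of Ref. [1]. Theorem 2 extends the generalized Bloch theorem to every convex sample and removes the exclusion of flat bands. In each case the bulk determines the ansatz, and the BCs enter only through a square matrix of size $n_\partial$. Section IV shows that a size-independent number of Bloch states is impossible in general.

Two quantitative questions remain. At singular energies we prove that $\rho$, $\kappa$, and $N_0$ exist, but we give no formulas for them in terms of $D$, $d$, and $R$. We have also not estimated the condition number of the basis in Theorem 1. Such an estimate would be needed for stable numerical use and for a large-$N$ limit of the boundary matrix that isolates a single corner.

## Appendix A: Bounded power-law prefactors

We include a proof of Lemma 1 for completeness. By primary decomposition, $F$ embeds in a finite direct sum of coprimary quotients. We may therefore assume that $F$ is coprimary, so that every zero divisor on $F$ acts nilpotently.

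Divide the algebra by the annihilator of $F$, and choose a Noether normalization $\mathcal B$ of the quotient. Then $F$ is a torsion-free module over the polynomial ring $\mathcal B$, generated by some finite number $\kappa$ of elements.

For a maximal ideal $\mathfrak n\subset\mathcal B$, the quotient $F/\mathfrak nF$ has dimension at most $\kappa$. Over the original algebra it is a direct sum of local modules, each annihilated by the $\kappa$th power of its maximal ideal. Hence $\bigcap_{\mathfrak m}\mathfrak m^\kappa F\subset\mathfrak nF$ for every $\mathfrak n$. A finitely generated torsion-free $\mathcal B$-module embeds in a free one, so $\bigcap_{\mathfrak n}\mathfrak nF=0$. ∎

## Appendix B: Convex division

We prove Lemma 2 for $U\subset\mathcal R^d$ and $F=\mathcal R^d/U$. Toric methods for bounding supports in ideal membership appear in Ref. [15]. Here we need one additive constant for all Newton polytopes. To obtain it, we adapt to modules Tevelev's construction of a compactification with a flat action map [16].

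Let $\mathbb T=(\mathbb C^*)^D$. We use two sets of standard facts.

**(T)** [17] A full-dimensional lattice polytope $\Delta$ defines a projective toric variety $X_\Delta\supset\mathbb T$ with an ample line bundle $\mathcal O(\Delta)$. For any lattice polytope $P$, the identity of $\mathbb T$ extends to an equivariant map $\pi:X_{P+\Delta}\to X_\Delta$, and $P$ defines a line bundle $\mathcal O(P)$ on $X_{P+\Delta}$. For $n\ge0$, the sections of $\mathcal O(P)\otimes\pi^*\mathcal O(n\Delta)$ are the Laurent polynomials supported in $P+n\Delta$. The higher cohomology of this bundle vanishes, by Demazure's theorem.

**(Q)** [18] Quotients of $\mathcal O^d_{\mathbb P^D}$ with a fixed Hilbert polynomial are parametrized by a projective Quot scheme, which carries a flat universal quotient. For large $n$, taking the degree-$n$ part of the kernel gives a closed embedding of this scheme in a Grassmannian.

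For a toric variety $Y\supset\mathbb T$, let $\mathcal F_Y$ be the quotient of $\mathcal O_Y^d$ by the local sections that belong to $U$ over $\mathbb T$. It is the unique quotient that extends $F$ and has no nonzero local section vanishing over $\mathbb T$.

Let $\sigma_Y:Y\times\mathbb T\to Y$ be the action. The automorphism $(y,t)\mapsto(ty,t)$ identifies $\sigma_Y$ with a projection. Hence $\sigma_Y$ is faithfully flat, and $\sigma_Y^*\mathcal F_Y$ has no nonzero local section vanishing over $\mathbb T\times\mathbb T$.

*Step 1: A flat family.* The pullbacks of $\mathcal F_{\mathbb P^D}$ by elements $t\in\mathbb T$ define a map from $\mathbb T$ to the Quot scheme. The torus acts diagonally on monomials, so the nonzero Plücker coordinates of this map have the form $c_It^{m_I}$.

Put $\Delta=\operatorname{conv}\{m_I\}+bQ$, with an integer $b\ge1$ large enough that $0\in\Delta$, and let $X=X_\Delta$. Each vertex of $\Delta$ is the sum of some $m_{I_0}$ and a vertex of $bQ$. On the corresponding affine chart, all the ratios $t^{m_I-m_{I_0}}$ are regular. The map therefore extends to $X$. Its image stays in the Quot scheme, which is closed.

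Pull back the universal quotient to $X\times\mathbb P^D$ and restrict it to $X\times\mathbb T$. This gives a quotient $\mathcal G$ of $\mathcal O^d$ that is flat over the first factor $X$. Over $\mathbb T\times\mathbb T$, it is the pullback of $F$ by multiplication.

*Step 2: One resolution serves all polytopes.* Since $\mathcal O(\Delta)$ is ample, there is a possibly infinite resolution

$$
\cdots\to\mathcal E_2\to\mathcal E_1\to\mathcal E_0=\mathcal O_X^d\to\mathcal F_X\to0,\qquad\mathcal E_i=\mathcal O(-a_i\Delta)^{p_i},\quad a_i\ge0. \tag{B1}
$$

Fix it once and for all. Let $P$ be any lattice polytope, and let $\pi:Y=X_{P+\Delta}\to X$ be the map in (T).

The sheaf $(\pi\times1)^*\mathcal G$ is flat over $Y$. On an affine toric chart of $Y$, the torus is the nonvanishing locus of a monomial, and by flatness this monomial is not a zero divisor on the sheaf. The sheaf thus has no nonzero local section vanishing over $\mathbb T\times\mathbb T$. It agrees with $\sigma_Y^*\mathcal F_Y$ on that open set, so

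$$
(\pi\times1)^*\mathcal G=\sigma_Y^*\mathcal F_Y \tag{B2}
$$

as quotients of $\mathcal O^d$. Taking $P=\{0\}$ gives $\mathcal G=\sigma_X^*\mathcal F_X$.

Applying $\sigma_X^*$ to Eq. (B1) therefore gives a resolution of $\mathcal G$. All its terms, including $\mathcal G$, are flat over the first factor $X$. It consequently remains exact after base change by $\pi$. We have $\sigma_X\circ(\pi\times1)=\pi\circ\sigma_Y$, and $\sigma_Y$ is faithfully flat. Together with Eq. (B2), this shows that $\pi^*\mathcal E_\bullet$ is a resolution of $\mathcal F_Y$.

*Step 3: Division.* Let $0\neq f\in U$, and take $P=\operatorname{Newt}(f)$. Put $a=\max(a_1,\dots,a_{D+1})$ and $\mathcal L=\mathcal O(P)\otimes\pi^*\mathcal O(a\Delta)$. By (T), the bundles $\mathcal L\otimes\pi^*\mathcal E_i$ have no higher cohomology for $i\le D+1$.

Let $\mathcal I_i$ be the image of $\mathcal L\otimes\pi^*\mathcal E_i$ in $\mathcal L\otimes\pi^*\mathcal E_{i-1}$. The exact sequences $0\to\mathcal I_{i+1}\to\mathcal L\otimes\pi^*\mathcal E_i\to\mathcal I_i\to0$ give

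$$
H^1(\mathcal I_2)\hookrightarrow H^2(\mathcal I_3)\hookrightarrow\cdots\hookrightarrow H^{D+1}(\mathcal I_{D+2})=0 ,
$$

where the last group vanishes because $\dim Y=D$. Every global section of $\mathcal I_1$ therefore lifts to $\mathcal L\otimes\pi^*\mathcal E_1$.

Since $0\in\Delta$, the vector $f$ is a section of $\mathcal L^{\oplus d}$. Its image in $\mathcal L\otimes\mathcal F_Y$ vanishes over $\mathbb T$, and hence everywhere. So $f$ is a section of $\mathcal I_1$, and lifting it gives

$$
f=\sum_{k=1}^{p_1}g_ku_k,\qquad\operatorname{supp}g_k\subset P+(a-a_1)\Delta .
$$

Here the $u_k\in U$ are the fixed vectors that define $\mathcal E_1\to\mathcal E_0$. Write $u_k=v_kA$ and put $g=\sum_kg_kv_k$. Choose $\rho_0$ so that $\rho_0Q$ contains every set $(a-a_1)\Delta+\operatorname{supp}v_k$. Then $f=gA$, the support of $g$ lies in $P+\rho_0Q$, and $\rho_0$ does not depend on $f$. ∎

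## Appendix C: Completeness of elementary solutions

For $f$ supported in the hypercube, put $\tilde f=f/(z_1\cdots z_D)$. This is an arbitrary row of polynomials of degree at most $N_\mu-1$ in $z_\mu$. By Eq. (6), the bulk equation says that $\psi$ is annihilated by all $f$ with

$$
\tilde f=\tilde gK,\qquad\deg_{z_\mu}\tilde g\le N_\mu-1-2R. \tag{C1}
$$

Pairing $f$ with $|\zeta_1,v_1\rangle\cdots|\zeta_D,v_D\rangle$ extracts the Taylor coefficient of $\tilde f$ of multi-order $(v_1-1,\dots,v_D-1)$ at $\zeta$. In each variable with $\zeta_\mu=\infty$, the reversed polynomial is expanded at zero. By the Leibniz rule, the kernel condition in Eq. (3) says exactly that the resulting functional vanishes on all local multiples of the rows of $K$. Elementary solutions therefore solve the bulk equation.

On $(\mathbb P^1)^D$, right multiplication by $K$ defines an exact sequence

$$
0\to\mathcal N\to\mathcal O(-2R,\dots,-2R)^d\xrightarrow{\ K\ }\mathcal O^d\to\mathcal C\to0 .
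$$

Twist it by $n=(N_1-1,\dots,N_D-1)$. The map on global sections of the two middle terms is then Eq. (C1). The functionals on $\mathcal C_\zeta/\mathfrak m_\zeta^\kappa\mathcal C_\zeta$ give the elementary solutions at $\zeta$ with $\sum_\mu(v_\mu-1)<\kappa$.

There is an $N_0>2R$ such that $H^1(\mathcal N(n))=0$ whenever all $N_\mu\ge N_0$. To see this, resolve $\mathcal N$ by sums of bundles $\mathcal O(-a_i,\dots,-a_i)$. Line bundles of nonnegative multidegree have no higher cohomology, so the cohomology argument of Appendix B, Step 3, applies. Also choose $\kappa$ so that Lemma 1 holds for $\mathcal C$ on each of the $2^D$ standard affine charts. Twisting is trivial on these charts, so $\kappa$ does not depend on $n$.

Suppose that $f$ annihilates all elementary solutions with $\sum_\mu(v_\mu-1)<\kappa$. By Lemma 1, its image in $\mathcal C(n)$ is zero, so $\tilde f$ is a section of the image of $K$. Since $H^1(\mathcal N(n))=0$, it has the form (C1), and hence it annihilates $\mathcal M$. By duality, these elementary solutions span $\mathcal M$.

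Take the largest values of $\kappa$ and $N_0$ over the finitely many singular energies. At regular energies, Theorem 1 already supplies a basis of elementary solutions with $v_\mu\le2Rd$. This proves Theorem 3.

It remains to justify the one-dimensional statement used in Sec. II B; this does not depend on Theorem 1. Let $D=1$ and $\det K\not\equiv0$. Then $\mathcal N=0$, so the duality argument above applies to every $N>2R$. By the local Smith form, $\dim\mathcal C_\zeta$ equals the multiplicity $s$ of $\zeta$ as a root of $\det K$, and $\mathfrak m_\zeta^s\mathcal C_\zeta=0$. We obtain $2Rd$ states that span $\mathcal M$. Counting equations gives $\dim\mathcal M\ge2Rd$, so they form a basis. ∎

## References

[1] E. Cobanera, A. Alase, G. Ortiz, and L. Viola, Phys. Rev. B **98**, 245423 (2018); arXiv:1808.07555.

[2] A. Alase, E. Cobanera, G. Ortiz, and L. Viola, Phys. Rev. Lett. **117**, 076804 (2016); Phys. Rev. B **96**, 195133 (2017).

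[3] E. Cobanera, A. Alase, G. Ortiz, and L. Viola, J. Phys. A **50**, 195204 (2017).

[4] F. K. Kunst, G. van Miert, and E. J. Bergholtz, arXiv:1809.05293 and arXiv:1812.03099.

[5] I. Iakoub, N. Levasseur, and R. MacKenzie, arXiv:2609.03173.

[6] H.-Y. Wang, F. Song, and Z. Wang, Phys. Rev. X **14**, 021011 (2024).

[7] J. Sirker, arXiv:2602.13916.

[8] Z. Xu, J. Hu, and Z. Yang, arXiv:2609.23523.

[9] D. J. Gorman, *Free Vibration Analysis of Rectangular Plates* (Elsevier, 1982); B. L. Buzbee, F. W. Dorr, J. A. George, and G. H. Golub, SIAM J. Numer. Anal. **8**, 722 (1971).

[10] B. Malgrange, Ann. Inst. Fourier **6**, 271 (1956); L. Ehrenpreis, *Fourier Analysis in Several Complex Variables* (Wiley, 1970); V. P. Palamodov, *Linear Differential Operators with Constant Coefficients* (Springer, 1970).

[11] M. Lefranc, C. R. Acad. Sci. Paris **246**, 1951 (1958); U. Oberst, Acta Appl. Math. **20**, 1 (1990).

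[12] D. Eisenbud and M. Hochster, J. Algebra **58**, 157 (1979).

[13] D. L. Bergman, C. Wu, and L. Balents, Phys. Rev. B **78**, 125104 (2008); J.-W. Rhim and B.-J. Yang, Phys. Rev. B **99**, 045107 (2019).

[14] P. J. Richens and M. V. Berry, Physica D **2**, 495 (1981).

[15] M. Sombra, arXiv:alg-geom/9710003; E. Wulcan, arXiv:0903.3618.

[16] J. Tevelev, Amer. J. Math. **129**, 1087 (2007).

[17] D. A. Cox, J. B. Little, and H. K. Schenck, *Toric Varieties* (AMS, 2011), Chaps. 2, 4, and 6, and Theorem 9.2.3.

[18] N. Nitsure, "Construction of Hilbert and Quot schemes," in *Fundamental Algebraic Geometry* (AMS, 2005).
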